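\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\red}{red}
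\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[The rank of anticyclotomic plus/minus Selmer groups]{A short proof of the rank one theorem\\for anticyclotomic plus/minus Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$ be a supersingular prime for an elliptic curve $E/\Q$, split in an imaginary quadratic field $K$ that satisfies a generalized Heegner hypothesis. Longo and Vigni proved that the plus/minus Selmer groups of $E$ over the anticyclotomic $\Z_p$-extension of $K$ have corank $1$ over the Iwasawa algebra. We give a short proof that uses only the standard relations among Heegner points, their non-triviality, and classical Galois cohomology. Heegner points take the place of the local points usually obtained from Honda theory, and Kolyvagin's descent reduces to one identity between quadratic forms. No hypothesis on the image of Galois is needed.
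\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, $N$ its conductor and $a_\ell$ its trace of Frobenius at a prime $\ell\nmid N$. Fix a prime $p$ and an imaginary quadratic field $K$. Denote by $K_\infty=\bigcup_mK_m$ the anticyclotomic $\Z_p$-extension of $K$, where $[K_m:K]=p^m$, and put $G_\infty:=\Gal(K_\infty/K)$ and $\Lambda:=\Z_p[\![G_\infty]\!]$. For ordinary $p$, Bertolini (\cite{Ber}) used Heegner points to show that, under suitable hypotheses, the Selmer group of $E$ over $K_\infty$ has $\Lambda$-corank $1$. This paper concerns the supersingular analogue, which is due to Longo and Vigni (\cite{LV}). The following three assumptions are in force throughout.

\begin{assumption}\label{ass1}
$E$ has good supersingular reduction at $p$, and $p\geq5$. Thus $a_p=0$.
\end{assumption}

\begin{assumption}\label{ass2}
There is a factorization $N=MD$ such that
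\begin{enumerate}
\item every prime factor of $pM$ splits in $K$;
\item $D$ is a product of an even number (possibly zero) of distinct primes, all inert in $K$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass3}
$K_\infty/K$ is totally ramified at both primes above $p$.
\end{assumption}

Let $\X_\infty^\pm$ be the Pontryagin duals of the plus/minus Selmer groups $\Sel^\pm_{p^\infty}(E/K_\infty)$ of Kobayashi (\cite{Kob}) and Iovita--Pollack (\cite{IP}). Our aim is a short proof, completed in \S\ref{completion}, of

\begin{theorem}\label{main}
The $\Lambda$-modules $\X_\infty^+$ and $\X_\infty^-$ are finitely generated of rank $1$.
\end{theorem}

This is \cite[Theorem 1.4]{LV}, where it is also assumed that $E$ has no complex multiplication and that its $p$-adic Galois representation is surjective. We know of three earlier routes to statements of this kind.
\begin{itemize}
\item Longo and Vigni adapt Bertolini's $\Lambda$-adic descent, which needs sequences of Kolyvagin primes that are compatible along the tower.
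\item Castella--Wan (\cite{CW}) and Lei--Zhao (\cite{LZ}) construct signed Kolyvagin systems and apply Howard's theory (\cite{Ho}). This also gives information on torsion submodules, which our method does not. For split $p$, \cite[Theorem A]{LZ} already has no hypothesis on the Galois image. See \cite{MZ} for a variant with analytic Selmer groups.
\item One may specialize at a finite order character and quote three results: the non-vanishing theorem of Cornut--Vatsal (\cite{CV}), the control theorem \cite[Theorem 6.8]{IP}, and Kolyvagin's theorem for ring class characters, due to Bertolini--Darmon (\cite{BD90}) and in general to Nekov\'a\v{r} (\cite{Nek}). For related deductions, see \cite[Remark 6.4]{LV} and the proof of \cite[Theorem A]{Mat}.
\end{itemize}

The third route is the shortest to state, but its work lies in the quoted results. The control theorem rests on local points constructed by Honda theory, and the descent of \cite{Nek} is a long argument with error terms. We keep the outline of this route, and the theorem of Cornut--Vatsal, on which \cite{LV} relies as well. The other two ingredients are replaced by direct arguments of one or two pages each.

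The first argument (\S\ref{control-subsec}) starts from the fact that a point of infinite order keeps infinite order in every completion. Hence the Heegner points $z_m\in E(K_m)$ can themselves serve as local points at $p$. Together with local duality, they give all the control that a statement about ranks requires.

The second argument (Section \ref{euler-sec}) shows that, for every class $s$ in the $\Q_p$-Selmer group $S$ of $E$ over $K_m$, the element
\[ \sum_{g\in\Gal(K_m/K)}(gs)\cdot(gz_m)\in\Sym^2S \]
is fixed by complex conjugation. This takes a single auxiliary prime for each power of $p$. Unique factorization in the polynomial ring $\Sym(S\otimes\bar\Q_p)$ then bounds the eigenspaces of $S$.

Thus the proof involves no Honda theory, Coleman maps, $\Lambda$-adic classes, products of Kolyvagin primes or error terms. It also yields the following formulas, which contain \cite[Theorem 1.5 and Corollary 6.5]{LV} and can alternatively be deduced from \cite{CV} and \cite{Nek}.

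\begin{theorem}\label{growth}
Both $\rank_\Z E(K_m)$ and $\corank_{\Z_p}\Sel_{p^\infty}(E/K_m)$ equal $p^m+O(1)$.
\end{theorem}

Several ideas below are borrowed. The division of Heegner classes by cyclotomic polynomials in Lemma \ref{norm-lemma} is the usual construction of signed classes (\cite{DI}, \cite{CW}), and the orthogonality proved there is close to B.~D.~Kim's self-duality of the signed local condition (\cite{Kim}). Heegner points of the two parities are also central to \c{C}iperiani's work (\cite{Cip}). Section \ref{euler-sec} is a streamlined form of the descent of \cite{BD90} for non-real characters. The use of a point of trace zero instead of a derivative operator goes back to Kolyvagin (see \cite{Ru}), the local computation follows \cite{Gr}, and the passage to the limit is similar in spirit to the use of Sweeting's ultraprimes in \cite{MZ}. What we have not seen elsewhere is the proof of control without Honda theory and the formulation of the descent in $\Sym^2S$.

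\section{The anticyclotomic tower}

We fix notation and collect the classical facts that will be needed.

\subsection{Ring class fields}\label{fields-subsec}

Write $H_c$ for the ring class field of $K$ of conductor $c$. The fields $H_{p^{m+1}}$ are the layers of a $\Z_p$-extension $H_{p^\infty}$ of $H_p$. Since $H_p/K$ is tamely ramified, Assumption \ref{ass3} gives $H_p\cap K_\infty=K$. Therefore $H_{p^{m+1}}=H_pK_m$ and
\[ \Gal(H_{p^\infty}/K)=\Delta\times G_\infty,\qquad\Delta\simeq\Gal(H_{p^{m+1}}/K_m)\quad\text{for all $m\geq0$}. \]

Let $c>1$ be a power of $p$ and let $\ell$ be a prime inert in $K$. Then $\ell\cO_K$ splits completely in $H_c$, and $H_{c\ell}/H_c$ is cyclic of degree $\ell+1$ and totally ramified above $\ell$. The degree $[H_{c\ell}:H_cH_\ell]=|\cO_K^\times|/2$ is prime to $p$. So every subextension of $H_{c\ell}/H_c$ of $p$-power degree lies in $H_cH_\ell$, and is unramified over $H_c$ outside $\ell$.

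\subsection{Cyclotomic polynomials}

Put $G_n:=\Gal(K_n/K)$ and choose a topological generator $\gamma$ of $G_\infty$. Set
\[ \Phi_0:=\gamma-1,\qquad\Phi_j:=\sum_{i=0}^{p-1}\gamma^{ip^{j-1}}\quad(j\geq1),\qquad\omega_n:=\Phi_0\Phi_1\cdots\Phi_n=\gamma^{p^n}-1. \]
The trace from $K_n$ to $K_j$ is $\Phi_{j+1}\cdots\Phi_n$. The decomposition
\[ \Q_p[G_n]=\prod_{j=0}^n\Q_p[\gamma]/(\Phi_j) \]
is a product of fields. Its idempotents $e_0,\dots,e_n$ lie in $\Q[G_n]$ and are invariant under $g\mapsto g^{-1}$. We fix a complex conjugation $\tau\in G_\Q$; it acts on $G_n$ by inversion.

\subsection{The Tate module and local duality}\label{duality-subsec}

Let $T:=T_p(E)$ and $V:=T\otimes\Q_p$. The letter $q$ always denotes a power of $p$, and we identify $T/qT$ with the group $E_q$ of $q$-torsion points. The Weil pairing is written additively as $[\cdot,\cdot]$.

We write $L_n$ for the completion of $K_n$ above one of the two primes of $K$ dividing $p$; everything we say applies to both choices. Thus $L_0=\Q_p$ and $\Gal(L_n/L_0)=G_n$.

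\begin{lemma}\label{image-lemma}
For all $n\geq0$:
\begin{enumerate}
\item $E_p(L_n)=0$, and hence $E_p(K_\infty)=0$;
\item $V$ is an absolutely irreducible representation of $G_{K_n}$;
\item some element of $G_{K_n}$ acts on $T$ as $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the reduction is supersingular, the image of $G_{\Q_p}$ in $\Aut(E_p)$ is the normalizer of a non-split Cartan subgroup (\cite[\S1.11, Proposition 12]{Se}). Its order is prime to $p$, so it is also the image of $G_{L_n}$. It acts absolutely irreducibly, which gives (1) and (2), and it contains $-1$. If $g\in\Aut(T)$ is congruent to $-1$ modulo $p$ then $g^{p^k}\to-1$, which gives (3).
\end{proof}

Let $F$ be a finite extension of $\Q_\ell$, for any prime $\ell$. Denote by $H^1_f(F,E_q)$ the Kummer image of $E(F)$, and set $H^1_f(F,T):=\varprojlim_qH^1_f(F,E_q)$. We use the same symbol for a point and for its Kummer class. The following facts are in \cite[Ch.~I, \S\S2--3]{Mil}.
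\begin{itemize}
\item[(D1)] Cup product defines a perfect pairing on $H^1(F,E_q)$, for which $H^1_f(F,E_q)$ is its own annihilator. In the limit, $H^1(F,T)$ is the Pontryagin dual of $H^1(F,E_{p^\infty})$, and it carries a $\Z_p$-valued pairing $\langle\cdot,\cdot\rangle$ for which $H^1_f(F,T)$ is its own annihilator. The pairings are Galois invariant, and restriction is adjoint to corestriction.
\item[(D2)] If $\ell\neq p$ then $H^1(F,T)$ is finite. If $\ell=p$ and $E_p(F)=0$ then the dimension of $H^1(F,E_p)$ and the $\Z_p$-rank of $H^1(F,T)$ both equal $2[F:\Q_p]$.
\item[(D3)] If $E$ has good reduction over $F$ then a class in $H^1(F,E)$ that is split by an unramified extension is zero.
\end{itemize}

\section{Plus/minus Selmer groups}

In this section we recall the Selmer groups and describe $\X_\infty^\pm/\Phi_m\X_\infty^\pm$ in terms of cohomology over $K_m$.

\subsection{Compact Selmer groups}

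Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $Np$, and put
\[ S_m:=\bigl\{s\in H^1(K_\Sigma/K_m,T)\ \big|\ \text{$s$ localizes into $H^1_f(L_m,T)$ at both primes above $p$}\bigr\}. \]
This is a finitely generated $\Z_p$-module with an action of $\Gal(K_m/\Q)$, and it is torsion-free by Lemma \ref{image-lemma}. With $\Sel_{p^\infty}(E/K_m)$ denoting the usual Selmer group, we have
\begin{equation}\label{sandwich}
E(K_m)\otimes\Z_p\subset T_p\Sel_{p^\infty}(E/K_m)\subset S_m.
\end{equation}

\subsection{Signed local conditions}

For a sign $\epsilon$, let $E^\epsilon(L_n)$ be the group of $P\in E(L_n)$ such that
\begin{equation}\label{signed-eq}
\tr_{L_n/L_j}(P)\in E(L_{j-1})\quad\text{whenever $1\leq j\leq n$ and $(-1)^j=-\epsilon$}.
\end{equation}
The $j$-th condition says that $(\omega_n/\Phi_j)P=0$. So these groups are Galois stable and increase with $n$, and they have the following two properties.
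\begin{itemize}
\item[(S1)] If $(-1)^n=\epsilon$ then $E^\epsilon(L_n)$ contains every point of $E(L_n)$ killed by $\Phi_n$.
\item[(S2)] If $1\leq j\leq n$ and $(-1)^j=-\epsilon$ then $e_j$ kills $E^\epsilon(L_n)\otimes\Q$.
\end{itemize}

\begin{definition}
The group $\Sel^\epsilon_{p^\infty}(E/K_n)$ consists of the classes in $\Sel_{p^\infty}(E/K_n)$ that lie, at both primes above $p$, in the Kummer image of $E^\epsilon(L_n)\otimes\Q_p/\Z_p$. We set $\Sel^\epsilon_{p^\infty}(E/K_\infty):=\varinjlim_n\Sel^\epsilon_{p^\infty}(E/K_n)$ and write $\X_\infty^\epsilon$ for its Pontryagin dual.
\end{definition}

\begin{remark}
The range of $j$ in \eqref{signed-eq} is that of \cite{Kob} and \cite{IP}, whose definition is the one adopted in \cite{LV}. The formula displayed in \cite[\S3.2]{LV} omits $j=n$ (and lists $j=0$, for which there is no field $L_{j-1}$). This makes no difference at the layers with $(-1)^n=\epsilon$, which are cofinal and are the only ones we use.
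\end{remark}

\subsection{Specialization}

Let $U_m^\epsilon$ be the module of all $s\in H^1(K_\Sigma/K_m,T)$ such that $\Phi_ms=0$ and, for every $q$, the image of $s\bmod q$ in $H^1(K_\infty,E_{p^\infty})$ belongs to $\Sel^\epsilon_{p^\infty}(E/K_\infty)$.

\begin{lemma}\label{special-lemma}
The $\Lambda$-module $\X_\infty^\epsilon$ is finitely generated, and for $m\gg0$
\[ \rank_{\Z_p}U_m^\epsilon=\deg\Phi_m\cdot\rank_\Lambda\X_\infty^\epsilon. \]
\end{lemma}

\begin{proof}
The Selmer group is contained in $H^1(K_\Sigma/K_\infty,E_{p^\infty})$. Since $E_p(K_\infty)=0$, inflation--restriction and the cohomology sequence of multiplication by $q$ give
\begin{equation}\label{infres}
H^1(K_\Sigma/K_m,E_q)\simeq H^1(K_\Sigma/K_\infty,E_{p^\infty})[q,\omega_m].
\end{equation}
The left side is finite, so the case $m=0$, $q=p$ and Nakayama's lemma prove finite generation. In the limit over $q$, \eqref{infres} identifies $U_m^\epsilon$ with the Tate module of $\Sel^\epsilon_{p^\infty}(E/K_\infty)[\Phi_m]$, that is, with $\Hom_{\Z_p}(\X_\infty^\epsilon/\Phi_m\X_\infty^\epsilon,\Z_p)$. By the structure theorem for $\Lambda$-modules, this has the stated rank as soon as $\Phi_m$ does not divide the characteristic ideal of the torsion submodule of $\X_\infty^\epsilon$.
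\end{proof}

\section{Heegner points and control theorem}

After recalling the properties of Heegner points, we use them to compare $U_m^\epsilon$ with $S_m$.

\subsection{Trace and congruence relations}

Let $X$ be the Shimura curve over $\Q$ of discriminant $D$ and Eichler level $M$; for $D=1$ this is $X_0(N)$. By modularity and the Jacquet--Langlands correspondence, $E$ is a quotient of the Jacobian of $X$ on which $T_\ell$ acts as $a_\ell$ for all $\ell\nmid N$. Choose a rational divisor class $\xi$ of positive degree with $T_\ell\xi=(\ell+1)\xi$ for these $\ell$: the cusp $\infty$ if $D=1$, and a suitable multiple of the Hodge class otherwise. We map $X$ to $E$ by sending $x$ to the image of $\deg(\xi)x-\xi$.

A compatible family of Heegner points on $X$ then gives points $y_c\in E(H_c)$ with the following properties (\cite[\S2.4]{BD96}, \cite[Propositions 4.8 and 4.9]{Nek}; see also \cite[Proposition 3.7]{Gr}). Here $c>1$ is a power of $p$ and $\ell\nmid N$ is a prime inert in $K$.
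\begin{itemize}
\item[(H1)] $\tr_{H_{cp}/H_c}(y_{cp})=a_py_c-y_{c/p}$.
\item[(H2)] $\tr_{H_{c\ell}/H_c}(y_{c\ell})=a_\ell y_c$.
\item[(H3)] At every place above $\ell$, the reduction of $y_{c\ell}$ is the image of the reduction of $y_c$ under the $\ell$-power Frobenius.
\end{itemize}
For $m\geq0$ put
\[ z_m:=\sum_{\delta\in\Delta}\delta y_{p^{m+1}}=\tr_{H_{p^{m+1}}/K_m}(y_{p^{m+1}})\in E(K_m). \]
Since $a_p=0$, (H1) gives
\begin{equation}\label{trace-eq}
\Phi_mz_m=-z_{m-2}\qquad(m\geq2).
\end{equation}

\subsection{The theorem of Cornut and Vatsal}

The non-triviality of Heegner points enters in the following form.

\begin{theorem}[Cornut--Vatsal]\label{CV-thm}
For every $m\gg0$ there is a faithful character $\chi:G_m\to\C^\times$ such that the $\chi$-component of $z_m$ in $E(K_m)\otimes\C$ is non-zero. Equivalently, $e_mz_m\neq0$ in $E(K_m)\otimes\Q$.
\end{theorem}

This is \cite[Theorems 1.10 and 4.1]{CV}, applied to the CM points of conductor $p^{m+1}$ and the trivial character of $\Delta$. Note that $N$, $p$ and the discriminant of $K$ are pairwise coprime.

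\begin{remark}
Theorem \ref{main} needs $e_mz_m\neq0$ only for infinitely many $m$ of each parity. This already follows from the weaker statement quoted in \cite{LV}, that $z_m$ has infinite order for $m\gg0$. Indeed, suppose that $e_nz_n=0$ for $n=m+2,m+4,\dots$. In the torsion-free group $E(K_\infty)\otimes\Z_p$, relation \eqref{trace-eq} then reads $pz_n=-z_{n-2}$. Hence all these $z_n$ lie in $E(K_m)\otimes\Z_p$, where $z_m$ is therefore infinitely divisible. So $z_m$ is a torsion point.
\end{remark}

\subsection{Control at $p$}\label{control-subsec}

Fix $m\geq1$ and put $\epsilon:=(-1)^m$. We view $z_n$ as an element of $H^1_f(L_n,T)$.

\begin{lemma}\label{norm-lemma}
For every $n\geq m$ with $n\equiv m\pmod2$ there is a class $w\in H^1(L_n,T)$ that is orthogonal to $E^\epsilon(L_n)$ and satisfies $\cores_{L_n/L_m}(w)=\pm z_m$.
\end{lemma}

\begin{proof}
First, $H^1(L_n,T)$ is free over $\Z_p[G_n]$. Indeed, as in \eqref{infres}, the subgroup of its dual $H^1(L_n,E_{p^\infty})$ killed by $p$ and $\gamma-1$ is $H^1(\Q_p,E_p)$, which has dimension $2$. So $H^1(L_n,T)$ is a quotient of $\Z_p[G_n]^2$, and the two have the same $\Z_p$-rank by (D2).

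Now write $\omega_n=\omega_m\mu\nu$, where
\[ \mu:=\Phi_{m+2}\Phi_{m+4}\cdots\Phi_n,\qquad\nu:=\Phi_{m+1}\Phi_{m+3}\cdots\Phi_{n-1}. \]
By \eqref{trace-eq} we have $\mu z_n=\pm z_m$, so $\omega_m\mu z_n=0$. The annihilator of $\omega_m\mu$ in $\Z_p[G_n]$ is generated by $\nu$. By freeness, $z_n=\nu w$ for some $w\in H^1(L_n,T)$. Then
\[ \res\bigl(\cores_{L_n/L_m}(w)\bigr)=\mu\nu w=\pm\res(z_m), \]
and restriction is injective because $E_p(L_n)=0$.

Finally, for $P\in E^\epsilon(L_n)$ we have $\langle P,w\rangle=\sum_j\langle e_jP,e_jw\rangle$ in $\Q_p$. If $\Phi_j$ divides $\nu$ then $e_jP=0$ by (S2). Otherwise $\nu$ is invertible on the $j$-th component, so $e_jw\in\Q_p[G_n]z_n$, and the $j$-th term vanishes because $H^1_f(L_n,T)$ is isotropic.
\end{proof}

\begin{proposition}\label{control-prop}
If $e_mz_m\neq0$ then $0\neq U_m^\epsilon\subset S_m$.
\end{proposition}

\begin{proof}
The point $u:=\omega_{m-1}z_m$ has infinite order and is killed by $\Phi_m$. By (S1), its Kummer class is a non-zero element of $U_m^\epsilon$.

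Let $s\in H^1(L_m,T)$ be the localization of an element of $U_m^\epsilon$. Given $q$, there is an $n\geq m$ of the same parity as $m$ such that the image of $s\bmod q$ in $H^1(L_n,E_{p^\infty})$ has the form $P\otimes p^{-r}$ with $P\in E^\epsilon(L_n)$. Take $w$ as in Lemma \ref{norm-lemma}. For all $g\in G_\infty$ we get
\[ \pm q^{-1}\langle s,gz_m\rangle=q^{-1}\langle\res(s),gw\rangle=p^{-r}\langle g^{-1}P,w\rangle=0\quad\text{in $\Q_p/\Z_p$}. \]
As $q$ is arbitrary, $s$ is orthogonal to $\Q_p[G_m]z_m$.

The logarithm and the normal basis theorem give
\[ W:=H^1_f(L_m,T)\otimes\Q_p\simeq L_m\simeq\Q_p[G_m], \]
so $e_mW$ is a simple $\Q_p[G_m]$-module. The point $u$ has infinite order in $E(L_m)$, so its logarithm is non-zero, and $u$ generates $e_mW$. Hence $s$ is orthogonal to $e_mW$. It is orthogonal to $e_jW$ for $j<m$ because $\Phi_ms=0$. By (D1), $s\in H^1_f(L_m,T)$.
\end{proof}

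\section{The Euler system argument}\label{euler-sec}

In this section $m\geq1$ is fixed, and we write $z:=z_m$ and $S:=S_m\otimes\Q_p$. Our goal is to prove the following case of the theorem of Bertolini--Darmon and Nekov\'a\v{r}.

\begin{theorem}\label{layer-thm}
If $e_mz\neq0$ then $e_mS$ has dimension $1$ over the field $\Q_p[\gamma]/(\Phi_m)$.
\end{theorem}

\subsection{Kolyvagin primes and global duality}

Let $\ell\nmid Np$ be a prime unramified in $K$, let $\lambda$ be a place of $\bar\Q$ above $\ell$, and let $\phi\in G_\Q$ be an arithmetic Frobenius element at $\lambda$. Suppose that
\begin{equation}\label{kolyvagin-eq}
\phi=\tau\quad\text{on $K_m(E_q)$}.
\end{equation}
Then $\ell$ is inert in $K$, and $q$ divides both $\ell+1$ and $a_\ell$. Since $\phi^2$ fixes $K_m(E_q)$, every $x\in S_m$ has a well-defined value $x(\phi^2)\in E_q$, obtained by reducing a cocycle modulo $q$.

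\begin{proposition}\label{reciprocity-prop}
If $s\in S_m$ is locally trivial at the primes dividing $N$ then
\[ \sum_{g\in G_m}\bigl[(gs)(\phi^2),\,\tau\cdot(gz)(\phi^2)\bigr]=0\quad\text{in $\mu_q$}. \]
\end{proposition}

\begin{proof}
Put $c:=p^{m+1}$, $H:=H_c$ and $y:=y_c$. Let $H'$ be the subextension of $H_{c\ell}/H$ of degree $q$. By \S\ref{fields-subsec}, $H'/H$ is unramified outside $\ell$, and its Galois group is generated by an element $\sigma$ of the inertia group of $\lambda$. By (H2), the point
\[ Q:=\tr_{H_{c\ell}/H'}(y_{c\ell})-\frac{a_\ell}{q}\,y\in E(H') \]
has trace zero to $H$. So there is a cocycle of $\Gal(H'/H)$ sending $\sigma$ to $Q$. Its class in $H^1(H,E)$ is killed by $q$; lift it to a class $b\in H^1(H,E_q)$.

We claim that
\begin{equation}\label{value-eq}
(gb)(\sigma)=-\tau\cdot(gy)(\phi^2)\qquad\text{for all $g\in G_K$}.
\end{equation}
It suffices to check this after applying the reduction map $\red$ at $\lambda$, which is injective on $E_q$. Let $Y:=\red(gy)$, a point fixed by $\phi^2$. Since $H'/K$ is abelian, $(gb)(\sigma)$ differs from $gQ$ by an element of $(\sigma-1)E(\bar\Q)$, and such elements reduce to $0$. So (H3) gives
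\[ \red\bigl((gb)(\sigma)\bigr)=\frac{\ell+1}{q}\,\phi Y-\frac{a_\ell}{q}\,Y. \]
On the other hand, choose $R$ on the reduced curve with $qR=Y$. From $\phi^2-a_\ell\phi+\ell=0$ we get
\[ \red\bigl((gy)(\phi^2)\bigr)=(\phi^2-1)R=\frac{a_\ell}{q}\,\phi Y-\frac{\ell+1}{q}\,Y. \]
Applying $-\phi$ to the second expression gives the first. As $\phi=\tau$ on $E_q$, this proves \eqref{value-eq}.

Now view $s$ in $H^1(H,E_q)$. The local invariants of $s\cup b\in H^2(H,\mu_q)$ add up to zero. Those at the primes dividing $N$ vanish by hypothesis, and $H$ has no real places. At a prime $v\nmid N\ell$, both classes lie in $H^1_f(H_v,E_q)$, by (D3) and the definition of $S_m$, so the invariant vanishes by (D1). The primes above $\ell$ are permuted simply transitively by $\Gal(H/K)$. Therefore
\begin{equation}\label{sum-eq}
\sum_{g\in\Gal(H/K)}\inv_\lambda(gs\cup gb)=0.
\end{equation}

The Galois group of the completion $H_\lambda$ acts trivially on $E_q$. There is an isomorphism $\iota:\mu_q\to q^{-1}\Z/\Z$ such that
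\[ \inv_\lambda(x\cup x')=\iota\bigl[x(\phi^2),x'(\sigma)\bigr] \]
for all $x,x'\in H^1(H_\lambda,E_q)$ with $x$ unramified. This is the formula for the tame symbol: if $[x(\phi^2),x'(\cdot)]$ is the Kummer character of an element of valuation $k$, then the invariant is $k/q$ up to a universal sign, while the value of this character at $\sigma$ is $k$ times a fixed generator of $\mu_q$. Substituting this formula and \eqref{value-eq} into \eqref{sum-eq}, we obtain
\[ \sum_{g\in\Gal(H/K)}\bigl[(gs)(\phi^2),\,\tau\cdot(gy)(\phi^2)\bigr]=0. \]
Since $\Gal(H/K_m)$ fixes $s$ and $\tr_{H/K_m}(y)=z$, the proposition follows.
\end{proof}

\subsection{Prescribing the values of Selmer classes}

Let $\Omega:=K_m(E_{p^\infty})$. Every $h\in G_\Omega$ defines a linear map $f_h:S_m\to T$ by $f_h(x):=x(h)$.

\begin{lemma}\label{values-lemma}
For every $f\in\Hom_{\Q_p}(S,V)$ there are $r\geq0$ and $h\in G_\Omega$ with $p^rf=f_h$.
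\end{lemma}

\begin{proof}
The map $h\mapsto f_h$ is a continuous $G_{K_m}$-equivariant homomorphism. Its image is compact, hence a $\Z_p$-module, so it suffices to show that it spans $\Hom(S,V)=S^*\otimes V$. Since $V$ is absolutely irreducible, the span equals $B\otimes V$ for a subspace $B$ of $S^*$. A class in $S_m$ killed by $B$ vanishes on $G_\Omega$, so it comes from $H^1(\Omega/K_m,T)$. This group is zero because $\Gal(\Omega/K_m)$ contains the central element $-1$ (Lemma \ref{image-lemma}) and $p$ is odd. Thus $B=S^*$.
\end{proof}

\subsection{Complex conjugation and the symmetric square}

We now let $q$ tend to infinity in Proposition \ref{reciprocity-prop}.

\begin{proposition}\label{symmetric-prop}
For every $s\in S$, the element $t(s):=\sum_{g\in G_m}(gs)\cdot(gz)$ of $\Sym^2S$ is fixed by $\tau$.
\end{proposition}

\begin{proof}
By (D2), after scaling we may assume that $s$ lies in $S_m$ and is locally trivial at the primes dividing $N$. Let $\alpha,\beta$ be linear forms on $S$ with $\alpha\circ\tau=\alpha$ and $\beta\circ\tau=-\beta$. Choose a basis $v_+,v_-$ of $V$ with $\tau v_\pm=\pm v_\pm$. The map
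\[ f:S\longrightarrow V,\qquad x\longmapsto\alpha(x)v_++\beta(x)v_- \]
commutes with $\tau$. By Lemma \ref{values-lemma}, after scaling $\alpha$ and $\beta$ we have $f=f_h$ with $h\in G_\Omega$. For all $x\in S_m$,
\[ x\bigl((\tau h)^2\bigr)=x(\tau h\tau^{-1})+x(h)=\tau f(\tau x)+f(x)=2f(x). \]

Given $q$, choose a finite Galois extension of $\Q$ that contains $K_m(E_q)$ and splits all the classes $x\bmod q$ with $x\in S_m$. By Chebotarev's theorem, there is a Frobenius element $\phi$, at a prime $\ell\nmid Np$ unramified in this extension, that agrees with $\tau h$ on it. Then \eqref{kolyvagin-eq} holds and $x(\phi^2)=2f(x)\bmod q$. Proposition \ref{reciprocity-prop} shows that $\sum_g[f(gs),\tau f(gz)]\in\Z_p(1)$ is divisible by $q$. As $q$ is arbitrary, this sum is zero. Dividing it by $-[v_+,v_-]$, we find
\[ \sum_{g\in G_m}\bigl(\alpha(gs)\beta(gz)+\beta(gs)\alpha(gz)\bigr)=0. \]
The $(-1)$-eigenspace of $\tau$ on $\Sym^2S$ is $S^{\tau=1}\otimes S^{\tau=-1}$, and the left side is the value of $\alpha\otimes\beta$ on the component of $t(s)$ in this eigenspace. Since $\alpha$ and $\beta$ are arbitrary, that component is zero.
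\end{proof}

\begin{proof}[Proof of Theorem \ref{layer-thm}]
Extend scalars to $\bar\Q_p$; Proposition \ref{symmetric-prop} remains true by linearity. For a faithful character $\chi$ of $G_m$, the element $z_\chi:=\sum_g\chi(g)^{-1}gz$ lies in the $\chi$-eigenspace. It is non-zero, because $e_mz\neq0$ and the faithful characters are all conjugate over $\Q_p$.

Let $s$ be in the $\chi^{-1}$-eigenspace. Then $t(s)=s\cdot z_\chi$, so
\[ s\cdot z_\chi=(\tau s)\cdot(\tau z_\chi) \]
in the polynomial ring $\Sym(S\otimes\bar\Q_p)$. The element $\tau z_\chi$ has degree one and is therefore prime. It lies in the $\chi^{-1}$-eigenspace and $\chi^{-1}\neq\chi$, so it does not divide $z_\chi$. Hence it divides $s$. Thus the eigenspace of each faithful character is a line, and $\dim_{\Q_p}e_mS=\deg\Phi_m$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{completion}

Fix a sign $\epsilon$. Choose $m$ with $(-1)^m=\epsilon$, so large that Lemma \ref{special-lemma} applies and $e_mz_m\neq0$ (Theorem \ref{CV-thm}). By Proposition \ref{control-prop}, $U_m^\epsilon\otimes\Q_p$ is a non-zero $\Q_p[\gamma]/(\Phi_m)$-subspace of $e_m(S_m\otimes\Q_p)$. By Theorem \ref{layer-thm}, the latter is a line. So $U_m^\epsilon$ has $\Z_p$-rank $\deg\Phi_m$, and Lemma \ref{special-lemma} gives $\rank_\Lambda\X_\infty^\epsilon=1$. \qed

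\section{Application to the growth of Selmer and Mordell--Weil groups}

We conclude by adding up the contributions of the layers.

\begin{proof}[Proof of Theorem \ref{growth}]
Choose $m_0\geq1$ such that $e_jz_j\neq0$ for all $j\geq m_0$. For $j\leq m$, restriction and corestriction identify $e_j(S_m\otimes\Q_p)$ with $e_j(S_j\otimes\Q_p)$. For $j\geq m_0$, Theorem \ref{layer-thm} shows that this space has dimension $p^j-p^{j-1}$ and is spanned by the conjugates of $e_jz_j$. The components with $j<m_0$ have bounded dimension. Hence the two outer terms of \eqref{sandwich} have rank $p^m+O(1)$, and so does the middle one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} M. Bertolini, \emph{Selmer groups and Heegner points in anticyclotomic $\Z_p$-extensions}, Compositio Math. \textbf{99} (1995), 153--182.

\bibitem{BD90} M. Bertolini and H. Darmon, \emph{Kolyvagin's descent and Mordell--Weil groups over ring class fields}, J. Reine Angew. Math. \textbf{412} (1990), 63--74.

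\bibitem{BD96} M. Bertolini and H. Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996), 413--456.

\bibitem{CW} F. Castella and X. Wan, \emph{Perrin-Riou's main conjecture for elliptic curves at supersingular primes}, arXiv:1607.02019.

\bibitem{Cip} M. \c{C}iperiani, \emph{Tate--Shafarevich groups in anticyclotomic $\Z_p$-extensions at supersingular primes}, Compos. Math. \textbf{145} (2009), 293--308.

\bibitem{CV} C. Cornut and V. Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320, Cambridge Univ. Press, 2007, 121--186.

\bibitem{DI} H. Darmon and A. Iovita, \emph{The anticyclotomic main conjecture for elliptic curves at supersingular primes}, J. Inst. Math. Jussieu \textbf{7} (2008), 291--325.

\bibitem{Gr} B. H. Gross, \emph{Kolyvagin's work on modular elliptic curves}, $L$-functions and arithmetic, London Math. Soc. Lecture Note Ser. 153, Cambridge Univ. Press, 1991, 235--256.

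\bibitem{Ho} B. Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004), 1439--1472.

\bibitem{IP} A. Iovita and R. Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Z_p$-extensions of number fields}, J. Reine Angew. Math. \textbf{598} (2006), 71--103.

\bibitem{Kim} B. D. Kim, \emph{The parity conjecture for elliptic curves at supersingular reduction primes}, Compos. Math. \textbf{143} (2007), 47--72.

\bibitem{Kob} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem{LZ} A. Lei and L. Zhao, \emph{Kolyvagin's conjecture at non-ordinary primes}, arXiv:2609.13088.

\bibitem{LV} M. Longo and S. Vigni, \emph{Plus/minus Heegner points and Iwasawa theory of elliptic curves at supersingular primes}, arXiv:1503.07812v1.

\bibitem{MZ} L. Marannino and F. Zerman, \emph{The Heegner point ultra-Kolyvagin system}, arXiv:2612.20947.

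\bibitem{Mat} A. Matar, \emph{Selmer groups and anticyclotomic $\Z_p$-extensions}, arXiv:1411.4685.

\bibitem{Mil} J. S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem{Nek} J. Nekov\'a\v{r}, \emph{The Euler system method for CM points on Shimura curves}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320, Cambridge Univ. Press, 2007, 471--547.

\bibitem{Ru} K. Rubin, \emph{The work of Kolyvagin on the arithmetic of elliptic curves}, Arithmetic of complex manifolds, Lecture Notes in Math. 1399, Springer, 1989, 128--136.

\bibitem{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\end{thebibliography}

\end{document}
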